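\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Handle slides and the Torelli group]
{Handle slides and the two filtrations of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{i}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\begin{abstract}
Morita, Sakasai and Suzuki showed by a large computer calculation that, in large
genus, the lower central series and the Johnson filtration of the Torelli group
have the same rational graded quotients in degrees $k=4,5,6$. We give a short
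proof by hand, valid in genus at least $2k+2$. The main step is to slide one
foot of an additional handle over the surface. This shows that the difference
between the two graded quotients is a trivial symplectic representation, which
settles all odd degrees at once. Degrees $4$ and $6$ then follow by counting
invariants.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, with mapping class
group $\M_g$. The Torelli group $\I_g$ is the kernel of the action of $\M_g$ on
$H=H_1(\Sigma_g;\Q)$. We write $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$ for
the lower central series of a group $G$. The Torelli group is filtered both by
$\I_g(k)=\Gamma_k\I_g$ and by the Johnson filtration
$$
\M_g(k)=\mathrm{Ker}\bigl(\M_g\rightarrow
\mathrm{Out}(\pi_1\Sigma_g/\Gamma_{k+1}\pi_1\Sigma_g)\bigr).
$$
The inclusions $\I_g(k)\subset\M_g(k)$ induce homomorphisms
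\begin{equation}\label{eq:nat}
\ft_g(k)=(\I_g(k)/\I_g(k+1))\otimes\Q\longrightarrow
\fm_g(k)=(\M_g(k)/\M_g(k+1))\otimes\Q,
\end{equation}
whose kernels we call $\fk_g(k)$.

Johnson \cite{j3} proved that \eqref{eq:nat} is an isomorphism for $k=1$. The
Casson invariant shows that $\fk_g(2)\neq0$ (Morita \cite{m89}; see
\cite[Remark 1.1]{mss} for unpublished work of Johnson). Hain \cite{hain}
proved that \eqref{eq:nat} is always onto and that $\fk_g(2)\cong\Q$ in large
genus, and Morita \cite{m99} obtained $\fk_g(3)=0$. The main theorem of Morita,
Sakasai and Suzuki \cite{mss} says that \eqref{eq:nat} is an isomorphism for
$k=4,5,6$ and $g$ sufficiently large. Our purpose is to give a simple proof of
their theorem, in the following form.

\begin{thm}\label{th:main}
Let $k$ be $4$, $5$ or $6$, or any odd integer $\geq3$. For $g\geq2k+2$, the
homomorphism \eqref{eq:nat} is an isomorphism
$$
\ft_g(k)\cong\fm_g(k).
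$$
The same holds for a surface with one boundary component.
\end{thm}

The proof in \cite{mss} uses Hain's quadratic presentation of the Torelli Lie
algebra to reduce the problem to the vanishing of a second homology group. This
is checked by computer, one isotypic component at a time, starting from the
tables of \cite{mss15}.

Two other approaches have appeared since. Kupers and Randal-Williams
\cite[Theorem B]{krw} proved that $\fk_g(k)$ is a trivial representation of the
symplectic group for $g\geq3k$, using diffeomorphism groups of high-dimensional
manifolds. They also proved stable Koszulness, and observed that injectivity up
to degree $6$, apart from the Casson class, then follows by comparing the
characters in \cite{gg} with the tables of \cite{mss15}. Naef and Willwacher
\cite[Corollary 7]{nw} obtained injectivity for one boundary component in every
degree $k\geq3$, for $g\geq3k$. Their deduction is brief, but it rests on Hain's
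presentation and on the computation of the stable cohomology of graph complexes
in \cite{fnw}.

Our proof uses no presentation, no homological algebra and no computer. The idea
is as follows. An element of the kernel can be represented by a mapping class
$f$ lying arbitrarily deep in the Johnson filtration. Add a handle to the
surface, and let $P(\gamma)$ slide one of its feet along a loop $\gamma$. Then
$$
[f,P(\gamma)]=P(f(\gamma)\gamma^{-1}),
$$
and the right hand side lies deep in the \emph{lower central series}, because
slides act unipotently on homology. So the class of $f$ is fixed by all slides,
and this forces it to be invariant under the whole symplectic group. We thus
recover the triviality theorem of Kupers and Randal-Williams. It remains to
count invariants. There are none in odd degrees or in degree $4$, and with one
boundary component both sides have exactly two in degree $6$.

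\begin{remark}
For even $k\geq8$ our argument shows only that the kernel is a trivial
representation, so it does not replace \cite{nw} in those degrees.
\end{remark}

Section \ref{sec:lie} lists the classical results that we use, and
Section \ref{sec:method} reduces the theorem to the case of one boundary
component. Section \ref{sec:triv} contains the handle slide argument. The
invariants are counted in Sections \ref{sec:45} and \ref{sec:6}, and
Section \ref{sec:end} concludes. We assume $g\geq3$ unless stated otherwise.

\section{The Lie algebras $\ft_{g,1}$, $\fm_{g,1}$ and $\fh_{g,1}$}\label{sec:lie}

Let $\Sigma_{g,1}$ be $\Sigma_g$ with an open disc removed, and put
$\pi=\pi_1\Sigma_{g,1}$. Its mapping class group $\M_{g,1}$ is filtered by
$\M_{g,1}(k)=\mathrm{Ker}(\M_{g,1}\to\mathrm{Aut}(\pi/\Gamma_{k+1}\pi))$. We
define $\I_{g,1}(k)$, $\ft_{g,1}(k)$, $\fm_{g,1}(k)$ and $\fk_{g,1}(k)$ as in
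the closed case. The graded Lie algebra $\ft_{g,1}=\bigoplus_k\ft_{g,1}(k)$ is
generated in degree $1$.

Let $\mu$ be the intersection form on $H$. Choose a symplectic basis $a_i,b_i$,
one pair for each handle, with $\mu(a_i,b_i)=1$. We call $a_i$ and $b_i$ the
\emph{letters of index $i$}. Let $\fh_{g,1}(k)\subset H^{\otimes(k+2)}$ be the
space of degree $k$ derivations of the free Lie algebra on $H$ which kill
$\omega=\sum_i[a_i,b_i]$. The Johnson homomorphisms
$\tau_k:\M_{g,1}(k)\to\fh_{g,1}(k)$ have kernels $\M_{g,1}(k+1)$ and identify
$\fm_{g,1}$ with a Lie subalgebra of $\fh_{g,1}$ (see \cite{m93}). Thus
$\fk_{g,1}$ is the kernel of a Lie algebra homomorphism
$$
\tau:\ft_{g,1}\longrightarrow\fh_{g,1}.
$$

\begin{thm}[Johnson \cite{ja,j3}]\label{th:johnson}
The image of $\tau_1$ spans $\fh_{g,1}(1)=\wedge^3H$ for $g\geq2$. For
$g\geq3$, it induces an isomorphism $\ft_{g,1}(1)\cong\wedge^3H$.
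\end{thm}

\begin{thm}[Hain \cite{hain}]\label{th:hain}
For $g\geq3$ and all $k$, the homomorphisms $\ft_{g,1}(k)\to\fm_{g,1}(k)$ and
$\ft_g(k)\to\fm_g(k)$ are surjective.
\end{thm}

By Theorem \ref{th:johnson}, $\ft_{g,1}(k)$ is a quotient of
$(\wedge^3H)^{\otimes k}$ as an $\Sp(2g,\Z)$-module. By Zariski density, it is
an algebraic representation of $\Sp=\Sp(2g,\Q)$ and $\tau$ is equivariant. Such
representations are sums of irreducible ones $[\lambda]$, which are self-dual
and are indexed by Young diagrams. Adding a handle induces a homomorphism
$$
s:\ft_{g,1}\longrightarrow\ft_{g+1,1},
$$
which corresponds under $\tau$ to the inclusion of tensors.

We need $\fh_{g,1}(k)$ only for $k\leq4$. Its well-known decomposition for
$g\geq6$ is given in Table \ref{tab} (see \cite{an,m99,mss15}). The last column
follows from the middle one by Littlewood's restriction rule
\cite[(25.39)]{fh}. Morita's trace \cite{m93} maps $\fh_{g,1}(3)$ onto $[3]$ and
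vanishes on $\fm_{g,1}(3)$, so
\begin{equation}\label{eq:m3}
\fm_{g,1}(3)\subset[31^2]+[21].
\end{equation}

\begin{table}[ht]
\caption{Decomposition of $\fh_{g,1}(k)$}\label{tab}
\begin{tabular}{|c|l|l|}
\hline
$k$ & under $\mathrm{GL}(H)$ & under $\Sp$\\
\hline
$1$ & $[1^3]$ & $[1^3]+[1]$\\
$2$ & $[2^2]$ & $[2^2]+[1^2]+[0]$\\
$3$ & $[31^2]$ & $[31^2]+[21]+[3]$\\
$4$ & $[42]+[31^3]+[2^3]$ & $[42]+[31^3]+[2^3]+2[31]+2[21^2]+3[2]$\\
\hline
\end{tabular}
\end{table}

A \emph{tripod} is an element $x\wedge y\wedge z\in\ft_{g,1}(1)$, where $x,y,z$
are distinct letters. The space $\ft_{g,1}(k)$ is spanned by the
\emph{monomials}
$$
[t_1,\ldots,t_k]=[\cdots[[t_1,t_2],t_3],\ldots,t_k],
\qquad t_1,\ldots,t_k\text{ tripods}.
$$

\begin{lem}\label{lem:comm}
Two tripods with no index in common commute in $\ft_{g,1}$. Consequently, a
non-zero monomial of degree $k$ involves at most $2k+1$ indices.
\end{lem}

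\begin{proof}
Each tripod involves at least two indices. After permuting the indices,
Theorem \ref{th:johnson} shows that the two tripods come from the Torelli groups
of disjoint subsurfaces, so they commute. In a non-zero monomial, each $t_j$
with $j\geq2$ must therefore share an index with an earlier tripod, and it
brings at most two new ones.
\end{proof}

\section{Reduction to one boundary component}\label{sec:method}

The following comparison allows us to work with $\Sigma_{g,1}$. It is known (see
\cite[Proposition 3.1]{mss} and the references there). We include a proof for
completeness; Sections \ref{sec:triv}--\ref{sec:6} do not depend on it.

\begin{prop}\label{prop:closed}
For $k\geq3$, the natural map $\fk_{g,1}(k)\to\fk_g(k)$ is surjective.
\end{prop}

For $x\in H$, define $\delta_x\in\fh_{g,1}(1)$ by
$\delta_x(y)=[x,y]-\mu(x,y)\omega$ for $y\in H$.

\begin{lem}\label{lem:cent}
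If $k\geq3$ and $D\in\fh_{g,1}(k)$ commutes with every $\delta_x$, then $D=0$.
\end{lem}

\begin{proof}
Put $a=a_1$, $b=b_1$ and let $x\in\{a,b\}$. By symmetry it suffices to prove
$Dx=0$. We work in the tensor algebra, and define the height of a word as its
number of letters other than $a,b$. Then $\delta_x$ is the sum of a term raising
the height by $2$ and the derivation $\delta^0_x$ which kills $a,b$ and sends
every other letter $y$ to $[x,y]$.

Fix letters $e_1,\ldots,e_m\neq x$, and identify the word
$x^{n_0}e_1x^{n_1}\cdots e_mx^{n_m}$ with the commutative monomial
$X_0^{n_0}\cdots X_m^{n_m}$. Then $\delta_x^0$ becomes multiplication by
$\sum(X_{i-1}-X_i)$, summed over those $i$ with $e_i\notin\{a,b\}$. Hence
$\delta_x^0$ is injective in positive height. Since
$\delta_x(Dx)=D(\delta_xx)=0$, the lowest part of $Dx$ is killed by
$\delta_x^0$. So it is enough to show that the height $0$ part $d_x$ of $Dx$
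vanishes.

Let $y=a_2$. The terms of $Dy$ containing $y$ once, and otherwise only $a$ and
$b$, add up to $u\cdot y$ for a unique $u\in\Q\langle a,b\rangle$ of degree $k$,
where the dot is the adjoint action. The terms of the same kind in
$[Dx,y]+[x,Dy]=\delta_x(Dy)$ give $d_x+xu=ux$, that is, $d_x=[u,x]$. The height
$0$ part of $D\omega=0$ now says that $u$ commutes with $z=[a,b]$. If
$\deg u\geq2$, the equation $u\otimes z=z\otimes u$ forces $u=zu'$ with $u'$
commuting with $z$, and in degree $1$ it forces $u=0$. Thus $u=0$, or $u=cz^m$
with $c\neq0$ and $m=k/2\geq2$. In the latter case, $d_a=c[z^m,a]$ has leading
term $cm\,z^{m-1}[z,a]\neq0$, of order $m$, in the
Poincar\'e--Birkhoff--Witt filtration. This is impossible because $d_a$ is a Lie
element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Put $\bar\pi=\pi_1\Sigma_g$. The kernel $B$ of the surjection
$\I_{g,1}\to\I_g$ is a central extension of $\bar\pi$ by the group generated by
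the boundary twist $\zeta$. An element $\beta\in B$ acts on $\bar\pi$ as
conjugation by its image $\bar\beta$. Moreover
$\tau_1(\beta)=\pm\delta_{[\bar\beta]}$ and
$\tau_2(\zeta)=\pm\mathrm{ad}\,\omega\neq0$ (see \cite{fm,ja,m93}).

A positive multiple of any element of $\fk_g(k)$ is represented by some
$f\in\I_{g,1}(k)$ which acts on $\bar\pi/\Gamma_{k+2}\bar\pi$ as conjugation by
an element $\gamma$. This $\gamma$ is central modulo $\Gamma_{k+1}\bar\pi$. The
graded Lie ring of $\bar\pi$ has trivial center \cite{ak,labute}, so
$\gamma\in\Gamma_k\bar\pi$. After multiplying $f$ by an element of $\Gamma_kB$,
we may assume that $f$ acts trivially on $\bar\pi/\Gamma_{k+2}\bar\pi$.

For $\beta\in B$, the commutator $[f,\beta]\in B$ has image
$f(\bar\beta)\bar\beta^{-1}\in\Gamma_{k+2}\bar\pi$. So it lies in
$\zeta^n\,\Gamma_{k+2}B$ for some $n$, and applying $\tau_2$ gives $n=0$. Hence
$[f,\beta]\in\M_{g,1}(k+2)$, which means $[\tau_k(f),\tau_1(\beta)]=0$. By
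Lemma \ref{lem:cent}, $\tau_k(f)=0$, so $f$ represents an element of
$\fk_{g,1}(k)$.
\end{proof}

\section{Proof of $\fk_{g,1}(k)=\fk_{g,1}(k)^{\Sp}$}\label{sec:triv}

This section is devoted to the next statement, which for $g\geq3k$ is due to
Kupers and Randal-Williams \cite{krw}.

\begin{prop}\label{prop:triv}
If $k\geq2$ and $g\geq2k+2$, then $\Sp$ acts trivially on $\fk_{g,1}(k)$.
\end{prop}

The main step holds in every genus $g\geq3$.

\begin{lem}\label{lem:slide}
Let $k\geq2$ and $\xi\in\fk_{g,1}(k)$. Then $s(\xi)$ is invariant under
$\Sp(2g+2,\Q)$.
\end{lem}

\begin{proof}
\emph{Step 1: the slides.}
Build $\Sigma_{g+1,1}$ from $\Sigma_{g,1}$ by attaching a pair of pants $Q$ along
one circle, and then a second pair of pants $Q'$ along the other two circles of
$Q$. Let $a=a_{g+1}$ be the class of one of these two circles, and let
$b=b_{g+1}$ be the class of a dual curve in $Q\cup Q'$. Capping off the circle
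$a$ in $\Sigma_{g,1}\cup Q$ with a disc gives a surface $S$, which is
$\Sigma_{g,1}$ with a collar attached. Pushing the disc around $S$ defines a
homomorphism \cite[Section 4.2]{fm}
$$
P:\pi_1(T_1S)\longrightarrow\M_{g+1,1},\qquad
fP(\gamma)f^{-1}=P(f_*\gamma)\quad(f\in\M_{g,1}),
$$
where $T_1S$ is the unit tangent bundle.

A framing of $S$ gives $\pi_1(T_1S)=\pi\times\Z$, and we restrict $P$ to $\pi$.
We have $f_*(\gamma,0)=(f(\gamma),e_f(\gamma))$ with
$e_f\in\mathrm{Hom}(\pi,\Z)$. The map $f\mapsto e_f$ is additive on $\I_{g,1}$
(it is the Chillingworth homomorphism), so it vanishes on $\I_{g,1}(2)$.
Therefore
\begin{equation}\label{eq:slide}
[f,P(\gamma)]=P(f(\gamma)\gamma^{-1})
\qquad(f\in\I_{g,1}(2),\ \gamma\in\pi).
\end{equation}

On homology, $P(\gamma)$ fixes $a$, acts trivially on
$a^\perp/\Q a=H_1(S;\Q)$, and sends $b$ to $b\pm[\gamma]$ modulo $a$. Identify
$\mathfrak{sp}(2g+2,\Q)$ with the symmetric square of $H\oplus\Q a\oplus\Q b$ by
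$(xy)(z)=\mu(x,z)y+\mu(y,z)x$. Then $P(\gamma)$ acts as
\begin{equation}\label{eq:exp}
\exp(\pm a[\gamma]+c_\gamma a^2)\qquad\text{for some }c_\gamma\in\Q.
\end{equation}
These elements lie in the unipotent group $U=\exp(aH+\Q a^2)$, which is nilpotent
of class $2$.

\emph{Step 2: slides along deep commutators are deep.}
Let $J_j$ consist of the elements of $\I_{g+1,1}$ having a positive power in
$\I_{g+1,1}(j)$. This is the rational lower central series, and $J_j/J_{j+1}$
embeds equivariantly in $\ft_{g+1,1}(j)$. We claim that for each $j$ there is an
$n$ with $P(\Gamma_n\pi)\subset J_j$.

For $j=1$ take $n=3$. Suppose that $P(\Gamma_n\pi)\subset J_j$, and for
$m\geq n$ let $V_m\subset\ft_{g+1,1}(j)$ be spanned by the image of
$P(\Gamma_m\pi)$. Then $V_{m+1}\subset\sum_{h\in U}(h-1)V_m$. A unipotent group
acts on an algebraic representation by unitriangular matrices, so $V_m=0$ for
large $m$. This means $P(\Gamma_m\pi)\subset J_{j+1}$ and proves the claim. We
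fix $N$ such that $P(\Gamma_N\pi)\subset J_{k+1}$.

\emph{Step 3: a deep representative.}
A positive multiple of $\xi$ is represented by an element $f$ of
$\I_{g,1}(k)\cap\M_{g,1}(k+1)$. Suppose that $f\in\M_{g,1}(j)$ with $j>k$. By
Theorem \ref{th:hain}, there are $n\geq1$ and $h\in\I_{g,1}(j)$ with
$f^nh^{-1}\in\M_{g,1}(j+1)$. Since $h\in\I_{g,1}(k+1)$, this element again
represents a positive multiple of $\xi$. Repeating, we may assume
$f\in\M_{g,1}(N)$.

\emph{Step 4: invariance.}
Now \eqref{eq:slide} gives $[f,P(\gamma)]\in J_{k+1}$ for every $\gamma\in\pi$.
Thus $s(\xi)$ is fixed by all the elements \eqref{eq:exp}. It is also fixed by
the Dehn twists along $a$ and $b$, which commute with $f$. Taking logarithms, we
find that $s(\xi)$ is killed by $a^2$, $b^2$ and $ax$ for all $x\in H$. These
generate $\mathfrak{sp}(2g+2,\Q)$, because for $x,y\in H$
\[
[a^2,b^2]=4ab,\qquad[ax,b^2]=2bx,\qquad[ax,by]=xy+\mu(x,y)ab.\qedhere
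\]
\end{proof}

To remove the stabilization, we show that highest weight vectors of the kernel
come from the kernel in one genus lower. The argument is of a kind familiar from
representation stability \cite{cf}.

\begin{proof}[Proof of Proposition \ref{prop:triv}]
We use the Borel subgroup preserving the flag spanned by $a_1,a_2,\ldots$. Let
$v\in\fk_{g,1}(k)$ be a highest weight vector of weight $\lambda\neq0$, where
$\lambda$ has $r$ rows. We must show $v=0$. On any representation of
$\Sp(2g,\Q)$, let $p$ be the projection onto the $[\lambda]$-isotypic part. It
commutes with equivariant maps. It takes vectors of weight $\lambda$ to highest
weight vectors, and these are fixed by the symplectic group of the last $g-r$
handles.

Write $v$ as a linear combination of non-zero monomials $m$ of weight $\lambda$.
Each $m$ involves the indices $1,\ldots,r$, and misses some index by
Lemma \ref{lem:comm}. Exchanging that index with $g$ moves $m$ into the image of
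$s$ without changing $p(m)$. Hence
$$
v=p(s(u))\qquad\text{for some }u\in\ft_{g-1,1}(k)\text{ of weight }\lambda.
$$
The vector $u$ is a highest weight vector for $\Sp(2g-2,\Q)$ plus a sum of
vectors of weight $\lambda$ in the images of lowering operators. The latter are
killed by $p\circ s$, so we may assume that $u$ is a highest weight vector.

Suppose that $\tau(u)\neq0$. Contract pairs of tensor factors with $\mu$ for as
long as a non-zero result is possible. We get a non-zero traceless highest weight
vector $w=C\tau(u)$ of weight $\lambda$, where $C$ is a multiple contraction,
possibly the identity. By Weyl's theorem \cite[Section 17.3]{fh}, traceless
tensors of rank $n$ contain only representations $[\nu]$ with $|\nu|=n$. So $w$
has rank $|\lambda|$ and, having weight $\lambda$, it involves only the letters
$a_1,\ldots,a_r$. It is therefore a highest weight vector for $\Sp(2g,\Q)$ as
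well. Contractions commute with the inclusion of tensors, so
$$
w=p(w)=C\tau(p(s(u)))=C\tau(v)=0,
$$
a contradiction.

Thus $u\in\fk_{g-1,1}(k)$, and $s(u)$ is invariant by Lemma \ref{lem:slide}. Its
weight is $\lambda\neq0$, so $s(u)=0$ and $v=0$.
\end{proof}

\section{Proof of $\fk_{g,1}(4)=\fk_{g,1}(5)=0$}\label{sec:45}

In these degrees there are no invariants at all.

\begin{prop}\label{prop:45}
Let $k=4$, or let $k\geq3$ be odd. Then $\fk_{g,1}(k)=0$ for $g\geq2k+2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:triv}, it suffices to show $\ft_{g,1}(k)^{\Sp}=0$. For
odd $k$ this holds because $-1\in\Sp$ acts as $(-1)^k$. For $k=4$, the case
$k=3$ gives $\ft_{g,1}(3)\cong\fm_{g,1}(3)$. By \eqref{eq:m3}, this module has
no irreducible summand in common with $\ft_{g,1}(1)=[1^3]+[1]$. So there are no
invariants in $\ft_{g,1}(3)\otimes\ft_{g,1}(1)$, nor in its quotient
$\ft_{g,1}(4)$.
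\end{proof}

\section{Proof of $\fk_{g,1}(6)=0$}\label{sec:6}

The remaining degree requires a comparison of dimensions.

\begin{prop}\label{prop:6}
$\fk_{g,1}(6)=0$ for $g\geq14$.
\end{prop}

We assume $g\geq14$ and drop the subscript $g,1$. By
Proposition \ref{prop:triv}, $\fk(6)$ is the kernel of the surjection
$\ft(6)^{\Sp}\to\fm(6)^{\Sp}$. So Proposition \ref{prop:6} follows from the two
lemmas below. In both we count invariant linear forms, which is equivalent by
complete reducibility. The first lemma uses the standard description of such
forms by trivalent graphs (see \cite{k,m99}).

\begin{lem}\label{lem:upper}
$\dim\ft(6)^{\Sp}\leq2$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:45} and \eqref{eq:m3}, the space of invariant bilinear
forms on $\ft(3)$ has dimension at most $2$. It is thus enough to show that an
invariant form $\phi:\ft(6)\to\Q$ which vanishes on $[\ft(3),\ft(3)]$ is zero.

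By Propositions \ref{prop:triv} and \ref{prop:45} and Table \ref{tab}, the
irreducible summands of $\ft(2)$ are among $[2^2],[1^2],[0]$, and none of them
occurs in $\ft(4)\subset\fh(4)$. So $\phi$ also vanishes on $[\ft(2),\ft(4)]$.
It therefore vanishes on the degree $6$ part of the ideal
$[\ft(\geq2),\ft(\geq2)]$. By the Jacobi identity,
$$
F(t_1,\ldots,t_6)=\phi([t_1,\ldots,t_6])
\quad\text{is symmetric in }t_3,t_4,t_5,t_6.
$$

Regard $F$ as an invariant form on $H^{\otimes18}$. By the first fundamental
theorem \cite[Appendix F]{fh}, it is a linear combination of the contractions
given by pairings of the $18$ factors. The coefficient of a pairing is found by
putting $a_n,b_n$ in its $n$-th pair. So it suffices to prove
$F(t_1,\ldots,t_6)=0$ for tripods which together contain each of
$a_1,b_1,\ldots,a_9,b_9$ once. Such tripods are the vertices of a trivalent
graph, with one edge for each index.

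For $i\neq j$, let $F_{ij}$ be the value of $F$ on $t_i,t_j$ followed by the
other four tripods in any order. Antisymmetry and the Jacobi identity give
$$
F_{ij}=-F_{ji},\qquad F_{ij}+F_{jl}+F_{li}=0.
$$
Hence ``$i=j$ or $F_{ij}=0$'' is an equivalence relation on the vertices, and we
must show that it has only one class. By Lemma \ref{lem:comm}, inequivalent
vertices are adjacent. If there is more than one class, trivalence forces exactly
two classes of three vertices each, and the graph is the complete bipartite graph
on them.

In that case, relabel the nine indices by pairs $mn$ with $1\leq m,n\leq3$.
Using the symplectic substitutions $(a_{mn},b_{mn})\mapsto(b_{mn},-a_{mn})$, we
may assume that the two classes consist, up to sign, of
$$
\alpha_m=a_{m1}\wedge a_{m2}\wedge a_{m3}\qquad\text{and}\qquad
\beta_n=b_{1n}\wedge b_{2n}\wedge b_{3n}.
$$
Exchanging the indices $2n$ and $3n$ for all $n$ fixes $\alpha_1$, swaps
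$\alpha_2$ and $\alpha_3$, and negates each of the three $\beta_n$. By the
invariance and symmetry of $F$, the number
$F(\alpha_1,\beta_1,\alpha_2,\alpha_3,\beta_2,\beta_3)$ equals its own negative.
So $\alpha_1$ and $\beta_1$ are equivalent, a contradiction.
\end{proof}

The opposite bound can be read from the tables of \cite{mss15}. Here is a direct
verification.

\begin{lem}\label{lem:lower}
$\dim\fm(6)^{\Sp}\geq2$.
\end{lem}

\begin{proof}
Following Kontsevich \cite{k}, we view $\fh$ inside the Lie algebra spanned by
cyclic words $|x_1\cdots x_n|$ in the letters. For a letter $e$, put
$$
\partial_e|x_1\cdots x_n|=\sum_{i:\,x_i=e}x_{i+1}\cdots x_nx_1\cdots x_{i-1}.
$$
An element $W$ corresponds to the derivation $b_i\mapsto\partial_{a_i}W$,
$a_i\mapsto-\partial_{b_i}W$. The bracket is
$$
\{W,W'\}=\sum_i\bigl|\partial_{a_i}W\,\partial_{b_i}W'
-\partial_{b_i}W\,\partial_{a_i}W'\bigr|,
$$
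and $\fm(1)$ is spanned by the elements $|x[y,z]|=|[x,y]z|$. Put $c=[a_3,b_3]$,
$c'=[a_4,b_4]$ and
\begin{align*}
X&=\bigl|[a_3,a_4]\,[a_1,[a_1,a_2]]\bigr|,&
Y&=\bigl|c\,[a_1,[a_1,a_2]]\bigr|,\\
X'&=\bigl|[b_3,b_4]\,[b_1,[b_1,b_2]]\bigr|,&
Y'&=\bigl|c'\,[b_1,[b_1,b_2]]\bigr|.
\end{align*}
These lie in $\fm(3)$, since in each of the four cases
$$
\bigl|[x_1,x_2]\,[x_3,[x_4,x_5]]\bigr|
=\bigl\{\,|[x_1,x_2]a_5|,\ \{\,|[b_5,x_3]a_6|,\ |b_6[x_4,x_5]|\,\}\bigr\}.
$$
Define invariant forms $\psi_1,\psi_2$ on cyclic words $|x_1\cdots x_8|$ by
summing, respectively,
\begin{align*}
&\mu(x_1,x_8)\,\mu(x_2,x_7)\,\mu(x_3,x_6)\,\mu(x_4,x_5),\\
&\mu(x_1,x_2)\,\mu(x_3,x_4)\,\mu(x_5,x_7)\,\mu(x_6,x_8)
\end{align*}
over the eight rotations. We evaluate them on $\{X,X'\}$ and $\{Y,Y'\}$. Let
$\langle\ ,\ \rangle$ be the inner product for which words are orthonormal. For
a polynomial $q$ in the $a_i$, let $q'$ be the same polynomial in the $b_i$.

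We have $\{X,X'\}=\sum_i|q_iq_i'|$, where the $q_i=\partial_{a_i}X$ are Lie
polynomials of degree $4$ and $q_3\neq0$. Every cyclic word here has the shape
$aaaabbbb$, so adjacent letters can pair non-trivially only at two opposite
places. Hence $\psi_2(\{X,X'\})=0$, and only two rotations contribute to
$\psi_1$. Reversing words negates a Lie polynomial of degree $4$, so
$$
\psi_1(\{X,X'\})=-2\sum_i\langle q_i,q_i\rangle\neq0.
$$

Next, $\{Y,Y'\}=\sum_{i=1}^2|\partial_{a_i}Y\,\partial_{b_i}Y'|$, where
$$
\partial_{a_1}Y=u_1c+cv_1+a_1ca_2+a_2ca_1,\qquad
\partial_{a_2}Y=u_2c+cv_2-2a_1ca_1,
$$
$$
u_1=a_1a_2-2a_2a_1,\qquad v_1=a_2a_1-2a_1a_2,\qquad u_2=v_2=a_1a_1,
$$
and similarly for $Y'$. A non-zero term of $\psi_2$ must pair the two letters of
$c$ with each other, and likewise for $c'$. So $c$ and $c'$ must occupy the
first four places. The only contributions come from $|cc'v_i'u_i|$ and
$|c'cv_iu_i'|$, and each is $4\langle u_i,v_i\rangle$. Thus
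$$
\psi_2(\{Y,Y'\})=8(-4+1)\neq0.
$$
It follows that $\psi_1$ and $\psi_2$ are linearly independent on $\fm(6)$.
\end{proof}

\section{Proof of the main result}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $k$ and $g$ as in the statement, Propositions \ref{prop:45} and
\ref{prop:6} give $\fk_{g,1}(k)=0$. Proposition \ref{prop:closed} then gives
$\fk_g(k)=0$. So $\ft_{g,1}(k)\to\fm_{g,1}(k)$ and $\ft_g(k)\to\fm_g(k)$ are
injective, and they are surjective by Theorem \ref{th:hain}.
\end{proof}

\end{document}
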